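\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Fractional averaging and Liouville's theorem}
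\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider equations driven by fractional Brownian motions with Hurst parameters
above $\frac12$, in a regime where the dynamic distorts some reference measure at a
bounded rate. We show that such a system converges to its na\"ively averaged equation
if and only if the ordinary time integrals of its coefficients average. This yields
fractional versions of Anosov's averaging theorem and of the homogenisation theorem
of Kozlov and Papanicolaou--Varadhan, as well as averaging results without any
separation of scales. No mixing is needed, and the fast variable may be driven by
the same noise as the slow one. The proof rests on a decomposition of the noise into
forward and backward martingales.
\end{abstract}

\tableofcontents

\section{Introduction}

This article is concerned with the limit $n\to\infty$ of evolutions on $\R^d$ of the form
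\begin{equation}\label{e:slow}
dx^n_t=\sum_{i=0}^m f^n_i(t,z^n_t)\,dB^i_t\;,\qquad t\in[0,1]\;.
\end{equation}
Here $B^0_t=t$, while $B^1,\dots,B^m$ are independent fractional Brownian motions
(fBm) with Hurst parameters $H_i\in(\frac12,1)$, and the integrals are taken in the
sense of Young \cite{Young}. We write $H=\min_iH_i$. The process $z^n$ is the state of
a larger system which contains $x^n$ and oscillates faster and faster. The main
example is $z=(x,y)$, with a fast variable $y$ whose dynamic depends on $x$.

Hairer and Li \cite{HL20} discovered that, when $y$ is a uniformly elliptic diffusion
on a compact manifold, $x^n$ converges in probability to the solution of the equation
obtained by simply averaging the $f_i$. They observed that fractional equations
resemble ODEs in this respect. Li and Sieber \cite{LS22} reached the same conclusion
when $y$ is driven by an independent additive fractional noise and its drift is close
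to being contractive. See \cite{PIX,PHSX,Long} for related results and \cite{HL22} for
diffusive limits. The proofs that we know of for systems with feedback all use a
quantitative loss of memory of the fast variable, and a fast noise independent of
the slow one.

For ODEs, much less is needed. Anosov's theorem \cite{Anosov} states that averaging
holds for absolutely continuous initial data as soon as the frozen fast flow preserves
a smooth density and is ergodic for almost every $x$. To see why a fractional analogue
is not obvious, suppose that $y$ evolves on the time scale $\eps$. Through $x$, it
observes the recent past of $B$, which is correlated with the future of $B$. A
correlation of order one between the integrand and the next increment of $B$ would
produce a drift of order $\eps^{H-1}$, and an ergodic theorem without a rate cannot
compensate for a diverging factor. We show that Liouville's theorem rules out such
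correlations, and that they are the only obstacle.

Let $\CM$ be the product of a Euclidean space and a closed Riemannian manifold,
either of which may be a point. A function or vector field on $[0,1]\times\CM$ is
called \emph{regular} if it is smooth and bounded together with all its derivatives.
Given regular vector fields $V_i$ and $U_j$, and a Wiener process $\hat W$ independent
of $B$, we consider
\begin{equation}\label{e:z}
dz_t=\sum_{i=1}^mV_i(t,z_t)\,dB^i_t+U_0(t,z_t)\,dt+\sum_{j=1}^{\hat m}U_j(t,z_t)\circ d\hat W^j_t\;,
\end{equation}
and we set $L=U_0+\frac12\sum_{j\ge1}U_j^2$. Let $\pi$ be a probability measure on
$\CM$ with a smooth positive density whose logarithmic gradient is regular. The
divergence with respect to $\pi$ is defined by
$\int V\phi\,d\pi=-\int\phi\dv_\pi V\,d\pi$.

\begin{assumption}\label{ass}
The initial condition $z_0$ has law $\pi$ and is independent of $(B,\hat W)$. There is a
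constant $K\ge0$ such that, at all times and for all regular $\phi\ge0$,
\[
\sum_{i=1}^m|\dv_\pi V_i|\le K\;,\qquad \int L\phi\,d\pi\le K\int\phi\,d\pi\;.
\]
\end{assumption}

This puts no restriction on the size of the vector fields, nor on how fast they
oscillate. Our first result plays the role of the Burkholder--Davis--Gundy inequality.

\begin{main}\label{thm:BDG}
Let Assumption~\ref{ass} hold, let $q\in[2,\infty]$ and $1\le p<q$. Then, for all
regular $g$, all $0\le s<t\le1$ and $1\le i\le m$,
\[
\Big\|\int_s^tg(r,z_r)\,dB^i_r\Big\|_{L^p(\Omega)}
\le C\,|t-s|^{H_i-\frac1q}\,\|g\|_{L^q([s,t]\times\CM,\,dr\otimes\pi)}\;,
\]
where $C$ depends only on $p$, $q$, $K$ and $H_1,\dots,H_m$.
\end{main}

Consider now a sequence of equations \eqref{e:z} driven by the same $B$. The space
$\CM$, the measure $\pi$ and all vector fields may depend on $n$. Let
$x^n=\Pi_n(z^n)$ for maps $\Pi_n$ into $\R^d$ with regular derivative, and suppose that
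$x^n$ satisfies \eqref{e:slow} with regular $f^n_i$ such that
$\sup_n|f_i^n|_\infty<\infty$. Given regular functions $\bar f_i$ on
$[0,1]\times\R^d$, let $\bar x^n$ solve
\begin{equation}\label{e:averaged}
d\bar x_t=\sum_{i=0}^m\bar f_i(t,\bar x_t)\,dB^i_t
\end{equation}
with initial value $x_0^n$. The following is our main result.

\begin{main}\label{thm:iff}
Suppose that Assumption~\ref{ass} holds with $K$ independent of $n$, and let
$\beta\in(\frac12,H)$. Then $x^n-\bar x^n\to0$ in probability in $\CC^\beta$ if and only
if, for every $i\in\{0,\dots,m\}$ and $t\in[0,1]$,
\begin{equation}\label{e:criterion}
\int_0^t\big(f^n_i(r,z^n_r)-\bar f_i(r,x^n_r)\big)\,dr\to0\quad\text{in probability.}
\end{equation}
\end{main}

Condition \eqref{e:criterion} involves neither a stochastic integral nor a rate. It is
the condition that one would write down for an ODE; compare Kifer's criterion
\cite{Kifer}. The convergence of $x^n-\bar x^n$ passes to all initial laws whose densities
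with respect to $\pi_n$ are uniformly integrable.

\begin{remark}
Theorem~\ref{thm:iff} is false for a Wiener process, as $f_1^n(t)=\sin(nt)$ shows.
Theorem~\ref{thm:BDG} has no pathwise version that is uniform over bounded sets of
drivers. Indeed, the paths $b_t=\eps(\sin\omega t,-\cos\omega t)$ with
$\omega=\eps^{-1/\beta}$ are bounded in $\CC^\beta$, and $dy=\eps^{-1}db^1$ preserves
the uniform measure on the circle. Yet $\int_0^1\cos y\,db^2$ is of order
$\eps^{1-1/\beta}$ unless $\sin y_0=0$.
\end{remark}

\begin{remark}
The role of the divergence can be seen in the linear model
$dy=-\eps^{-1}y\,dt+\sqrt{2/\eps}\,d\hat W+K\,dB$, for which $\pi$ is Gaussian and
$\dv_\pi V=-Ky$. For $K=\eps^{1-2H}$ one has $\int_0^1y\,dt\to0$, while
\[
\E\int_0^1y\,dB=KH(2H-1)\int_0^1\!\!\int_0^te^{-(t-s)/\eps}(t-s)^{2H-2}\,ds\,dt
\]
has a non-zero limit.
\end{remark}

We give three applications of Theorem~\ref{thm:iff}. In all of them the initial
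condition is independent of the noises. Its law is an arbitrary fixed probability
measure with a density, and convergence is in probability in $\CC^\beta$ for every
$\beta<H$.

For the first one, let $\CY$ be a closed connected manifold and consider the fully
coupled system
\begin{equation}\label{e:slowfast}
\begin{aligned}
dx&=\sum_{i=0}^mf_i(x,y)\,dB^i\;,\\
dy&=\frac1\eps A_0(x,y)\,dt+\frac1{\sqrt\eps}\sum_{j=1}^{\hat m}A_j(x,y)\circ d\hat W^j
+\sum_{i=1}^m\frac1{\eps^{H_i}}C_i(x,y)\,dB^i
\end{aligned}
\end{equation}
on $\R^d\times\CY$, with regular coefficients. Any of the coefficients may vanish. The
fast variable can thus be deterministic, a degenerate diffusion, or driven by
fractional noises which may or may not also drive $x$. Write
$\CA=A_0+\frac12\sum_{j\ge1}A_j^2$.

\begin{main}\label{thm:Anosov}
Let $\mu^x(dy)=\varrho(x,y)\,dy$ be probability measures on $\CY$ with $\log\varrho$
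regular, and assume the following.
\begin{enumerate}
\item[(i)] (Invariance.) For every $x$ and every $\psi\in\CC^\infty(\CY)$, the functions
$\CA\psi$ and $C_i\psi$ have mean zero under $\mu^x$.
\item[(ii)] (Ergodicity.) For almost every $x$, the constants are the only elements of
$L^2(\mu^x)$ that are orthogonal to all of these functions.
\end{enumerate}
Then, as $\eps\to0$, the slow variable converges to the solution of \eqref{e:averaged}
with $\bar f_i(x)=\int f_i(x,y)\,\mu^x(dy)$.
\end{main}

\begin{remark}
Condition (ii) holds at $x$ if $\mu^x$ is ergodic for the frozen process with generator
$\CA$. It also holds if the $C_i(x,\cdot)$ satisfy H\"ormander's bracket condition.
Theorem~\ref{thm:Anosov} therefore covers the setting of Anosov as well as that of
\cite[Thm~B]{HL20}, although both require fewer derivatives and the latter allows a
deterministic initial condition. In the present generality, a deterministic initial
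condition cannot be allowed: start $dx^1=0$, $dx^2=\cos y\,dB$,
$dy=\eps^{-1}\sin x^1\,dt$ at $x^1=0$.
\end{remark}

In the second application the fast variable is the environment seen from a particle.
Let $(T_y)_{y\in\R^d}$ be a measurable, measure preserving and ergodic action on a
probability space $(\Xi,\Q)$. Let $\sigma(x,\xi)$ be a $d\times m$ matrix with columns
$\sigma_i$ and let $\varrho(x,\xi)>0$. We assume that $\sigma(x,T_y\xi)$ and
$\log\varrho(x,T_y\xi)$ are regular in $(x,y)$, with bounds uniform in $\xi$.

\begin{main}\label{thm:homog}
Let $H_i=H$ for all $i$. Assume that, for all $x$ and $\xi$, the vector fields
$y\mapsto\sigma_i(x,T_y\xi)$ satisfy H\"ormander's bracket condition and
$\dv_y\big((\varrho\sigma_i)(x,T_y\xi)\big)=0$. Then, for $\Q$-almost every $\xi$, the
solution of $dX=\sigma(X,T_{X/\eps}\xi)\,dB$ converges as $\eps\to0$ to the solution of
\[
d\bar X=\bar\sigma(\bar X)\,dB\;,\qquad
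\bar\sigma(x)=\frac{\int(\varrho\sigma)(x,\xi)\,\Q(d\xi)}{\int\varrho(x,\xi)\,\Q(d\xi)}\;.
\]
\end{main}

\begin{remark}
For Brownian noise and coefficients not depending on $x$, this equation describes the
diffusion with generator $(2\varrho)^{-1}\dv(\varrho\sigma\sigma^\top\nabla)$. In the
elliptic case its homogenisation is the theorem of Kozlov \cite{Kozlov} and
Papanicolaou--Varadhan \cite{PV}, where the effective matrix comes from a cell
problem. For $H>\frac12$ the effective coefficient is explicit. We are not aware of a
published result of this type, even for periodic media.
\end{remark}

The last application needs no stationarity and no distinguished small scale. We write
$\rightharpoonup$ for weak-$*$ convergence in $L^\infty$. All the coefficients
$\sigma^n$ and $\sigma$ below are regular, and $\sup_n|\sigma^n|_\infty<\infty$.

\begin{main}\label{thm:weak}
\emph{(a)} If $\sigma^n_i\rightharpoonup\sigma_i$ on $[0,1]\times\R^d$, then the solutions of
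\[
dX=P\,dt\;,\qquad dP=\sum_{i=0}^m\sigma^n_i(t,X)\,dB^i
\]
converge to the solution of the same system with coefficients $\sigma_i$.

\emph{(b)} Let $m=d$ and $H_i=H$. Let $\sigma^n(x)$ be $d\times d$ matrices such that, for
some $c>0$ and all $n$,
\begin{equation}\label{e:Cordes}
v\cdot\sigma^nv\ge c|v|^2\;,\qquad(\tr\sigma^n)^2\ge(d-1+c)\,|\sigma^n_{\rm sym}|^2\;,
\end{equation}
where $|\cdot|$ is the Frobenius norm. Suppose that $\dv(\varrho_n\sigma^n_i)=0$ for all
$i$, where the functions $\log\varrho_n$ are regular and uniformly bounded. If
$\varrho_n(\sigma^n-\sigma)\rightharpoonup0$, then the solutions of $dX=\sigma^n(X)\,dB$
converge to the solution of $dX=\sigma(X)\,dB$.
\end{main}

For $d\le2$, the second condition in \eqref{e:Cordes} follows from the first, with a
smaller $c$. In every dimension, part (b) applies to scalar coefficients
$\sigma^n=s_n\,\mathrm{id}$ that are bounded above and away from zero, with
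$\varrho_n=1/s_n$. The solutions then converge whenever $1/s_n\rightharpoonup1/s$ for a
regular $s$.

\subsection{Outline of the article}

In Section~\ref{sec:split} we write the derivative of $B$ as a superposition of
stationary Ornstein--Uhlenbeck processes, in the spirit of Carmona and Coutin
\cite{CC}. The modes that are faster than a given time $\tau$ add up to the sum of a
forward and a backward Brownian motion, each with variance of order $\tau^{2H-1}$.
This is the decomposition of Lyons and Zheng \cite{LZ}. Its use for bounds that do not
see a measure preserving drift is familiar from Markovian homogenisation \cite{KLO}
and from the `It\^o trick' \cite{GJ}.

The solution $z$ is adapted to the past of the noise, so that the forward integral is
a martingale. In Section~\ref{sec:integrals} we show that, after weighting by the
Jacobian, $z$ behaves as if it were also adapted to the future. The backward integral
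is then a martingale too. The Jacobian is itself an integral of the type that we are
estimating, and its backward part can be cancelled. This proves Theorem~\ref{thm:BDG}.

Section~\ref{sec:criterion} contains the proof of Theorem~\ref{thm:iff}. For the
converse implication, we recover $\int g\,dt$ from $\int g\,dB$ by integrating a fast
mode of the noise against the latter. The same identity gives a fractional version of
the perturbed test function method \cite{Kurtz}, from which we deduce
Theorems~\ref{thm:Anosov}--\ref{thm:weak} in Section~\ref{sec:applications}. The
stochastic sewing lemma is not used.

\subsection*{Notation}

\begin{itemize}
\item $\|\cdot\|_p$ is the norm in $L^p(\Omega)$ and $|\cdot|_\beta$ is the H\"older seminorm on $[0,1]$.
\item For a function $g$ on $[0,1]\times\CM$, we write $\|g\|$ for its norm in
$L^2(dt\otimes\pi)$. Under an integral sign, $g$ stands for $g(r,z_r)$.
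\item In Sections~\ref{sec:split}--\ref{sec:criterion}, the constants implicit in
$\lesssim$ depend only on $K$, the $H_i$ and the integrability exponents, unless stated otherwise.
\item $D_i=\dv_\pi V_i$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.
\end{itemize}

\section{A martingale splitting of fractional Brownian motion}\label{sec:split}

Let $S=\{1,\dots,m\}\times(0,\infty)$. We denote the second coordinate by $\lambda$ and
the indicator function of the $i$th half-line by $e_i$. Endow $S$ with the measure $\nu$
which has density $c_i\lambda^{1-2H_i}$ on the $i$th half-line, where
$c_i=H_i(2H_i-1)/\Gamma(2-2H_i)$. Then
\begin{equation}\label{e:Laplace}
\int e_i\,e^{-\lambda|t|}\,d\nu=H_i(2H_i-1)|t|^{2H_i-2}\;.
\end{equation}
Let $Y_t(u)$, for $t\in\R$ and $u\in L^2(\nu)$, be the centred Gaussian family with
\[
\E\,Y_s(u)Y_t(v)=\int uv\,e^{-\lambda|t-s|}\,d\nu\;.
\]
For a bounded function $w$ on $S$, set
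\[
B[w]_t=\lim_{k\to\infty}\int_0^tY_r(w\one_{\lambda\le k})\,dr\;.
\]
By \eqref{e:Laplace}, the limit exists in $L^2(\Omega)$ and
$\|B[w]_t-B[w]_s\|_2\lesssim|w|_\infty|t-s|^H$ on $[0,1]$. Hence $B[w]$ has paths in
$\CC^\beta$ for all $\beta<H$. The processes $B[e_i]$ are independent fBms with
parameters $H_i$. Since our statements only concern laws, we assume from now on that
$B^i=B[e_i]$ and that $Y$ is independent of $(z_0,\hat W)$. We write $\CF_t$ for the
filtration generated by $z_0$, $\hat W$ and $Y$.

We call a bounded function $w$ \emph{admissible} if $w/\lambda\in L^2(\nu)$ and
\[
\kappa(w):=\frac12\int\frac{w^2}\lambda\,d\nu<\infty\;.
\]
In this case we set
\[
M^\pm[w]_t=\tfrac12\Big(B[w]_t\pm\big(Y_t(w/\lambda)-Y_0(w/\lambda)\big)\Big)\;,
\]
so that $B[w]=M^+[w]+M^-[w]$.

\begin{lemma}\label{lem:split}
The increments of $M^\pm[w]$ over $[s,t]$ are measurable with respect to
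$(Y_r)_{r\in[s,t]}$ and have variance $\kappa(w)|t-s|$. The increment of $M^+[w]$ is
independent of $(Y_r)_{r\le s}$, and that of $M^-[w]$ is independent of $(Y_r)_{r\ge t}$.
\end{lemma}

\begin{proof}
Measurability is clear. For $r\le s$, the covariance between $Y_r(v)$ and the increment
of $M^+[w]$ is
\[
\frac12\int vw\Big(\int_s^te^{-\lambda(r'-r)}\,dr'
+\frac{e^{-\lambda(t-r)}-e^{-\lambda(s-r)}}\lambda\Big)d\nu=0\;.
\]
The claim for $M^-$ follows by reversing time. Time reversal also shows that the
increments of $B[w]$ and of $Y(w/\lambda)$ over $[s,t]$ are uncorrelated. With
$h=t-s$, the variance is therefore
\[
\frac14\int w^2\,\frac{2(\lambda h-1+e^{-\lambda h})+2(1-e^{-\lambda h})}{\lambda^2}\,d\nu=\kappa(w)h\;.\qedhere
\]
\end{proof}

In particular, $M^+[w]$ is a multiple of an $\CF_t$-Brownian motion. If $\lambda u$ is
admissible, then
\begin{equation}\label{e:Ysemi}
Y_t(u)=Y_0(u)+2M^+[\lambda u]_t-B[\lambda u]_t\;.
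\end{equation}
The last term has vanishing quadratic variation since $H>\frac12$. By polarisation, the
covariation of $Y(u)$ with $M^+[w]$ is thus
\begin{equation}\label{e:bracket}
\big[Y(u),M^+[w]\big]_t=\langle u,w\rangle_\nu\,t\;.
\end{equation}

Given a time scale $\tau\in(0,1]$, we will use the functions
\begin{equation}\label{e:weights}
w_i=e_i\one_{\lambda>1/\tau}\;,\qquad v_i=e_i-w_i\;,\qquad u_i=w_i/\lambda\;,
\end{equation}
and the stationary processes $\zeta^i=Y(v_i)$ and $\eta^i=Y(u_i)$. The functions $w_i$,
$u_i$ and $\lambda v_i$ are admissible, and
\[
dB^i=\zeta^i\,dt+dB[w_i]\;,\qquad\eta^i\,dt=dB[u_i]\;.
\]
Direct integration gives, with $\gamma_i=c_i/(2H_i-1)$,
\begin{equation}\label{e:scaling}
\begin{gathered}
\langle u_i,w_i\rangle_\nu=2\kappa(w_i)=\gamma_i\tau^{2H_i-1}\;,\qquad
\kappa(u_i)\lesssim\tau^{2H_i+1}\;,\\
\|u_i\|_{L^2(\nu)}\lesssim\tau^{H_i}\;,\qquad\|v_i\|_{L^2(\nu)}\lesssim\tau^{H_i-1}\;.
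\end{gathered}
\end{equation}
Moreover $\langle u_i,v_j\rangle_\nu=0$ for all $i,j$, and
$\langle u_i,w_j\rangle_\nu=0$ for $i\ne j$.

\section{Integration along the solution}\label{sec:integrals}

Throughout this section, Assumption~\ref{ass} is in force. We use the following standard
facts about \eqref{e:z}; see \cite{FV}. Replace $B$ by any $b\in\CC^\beta$ with
$\beta>\frac12$. The pair $(b,\hat W)$ has a canonical rough path lift, in which the
cross integrals are Young integrals. Hence the equation has a unique solution, which
is a Markov process and which depends continuously on $b$ with values in $\CC^\alpha$,
for all $\alpha<\frac12$. For regular $g$ one has
\begin{equation}\label{e:Ito}
dg(t,z_t)=(\partial_t+L)g\,dt+\sum_{j\ge1}U_jg\,d\hat W^j+\sum_{i\ge1}V_ig\,db^i\;.
\end{equation}

\subsection{Liouville's theorem}

We introduce the Jacobian
\[
J_{s,t}=\exp\Big(\sum_{i=1}^m\int_s^tD_i(r,z_r)\,db^i_r\Big)\;.
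\]

\begin{lemma}\label{lem:Liouville}
For every fixed driver $b\in\CC^\beta$ and every measurable $\phi\ge0$,
\[
\int\E\big(J_{s,t}\,\phi(z_t)\,\big|\,z_s=z\big)\,\pi(dz)\le e^{K(t-s)}\int\phi\,d\pi\;.
\]
\end{lemma}

\begin{proof}
Suppose first that $b$ is smooth and $\phi$ is regular. By the Feynman--Kac formula,
$\phi_r(z)=\E(J_{r,t}\phi(z_t)\,|\,z_r=z)$ is a regular non-negative solution of
\[
\partial_r\phi_r+L\phi_r+\sum_i\dot b^i_r\,(V_i+D_i)\phi_r=0\;.
\]
The last term has mean zero under $\pi$ by the definition of $D_i$. Hence
$\partial_r\int\phi_r\,d\pi\ge-K\int\phi_r\,d\pi$, which gives the claim. A general $b$ is
a limit of smooth paths in $\CC^{\beta'}$ for $\beta'\in(\frac12,\beta)$. The
corresponding $z_t$ and $J_{s,t}$ converge, so Fatou's lemma applies. The resulting
inequality between two measures extends to all measurable $\phi\ge0$.
\end{proof}

From now on $b=B$. Conditionally on $Y$, the lemma also applies to functions $\phi$
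that depend on $Y$.

\subsection{Backward integrals}

By an \emph{integrand on $[s,t]$} we mean a process of one of the two forms
\begin{equation}\label{e:integrand}
G_r=g(r,z_r)\qquad\text{or}\qquad G_r=g(r,z_r)\,Y_r(u)\;,
\end{equation}
where $g$ is regular and $\lambda u$ is admissible. We extend $G$ by zero outside
$(s,t]$. In the first case we set $\ell_G=1$, and in the second
$\ell_G=\|u\|_{L^2(\nu)}$.

By \eqref{e:Ito} and \eqref{e:Ysemi}, each factor of $G$ is the sum of a continuous
semimartingale and of a process with vanishing quadratic variation. The martingale part
of $g(r,z_r)$ is an integral against $\hat W$, which is independent of $Y$. It then
follows from \eqref{e:bracket} that, for admissible $w$, the covariation of $G$ with
$M^+[w]$ over $[s,t]$ is
\begin{equation}\label{e:cov}
[G,w]=0\qquad\text{or}\qquad[G,w]=\langle u,w\rangle_\nu\int_s^tg\,dr\;,
\end{equation}
respectively. Define the forward and the backward integral by
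\[
N^+(G,w)=\int_s^tG\,dM^+[w]\;,\qquad
N^-(G,w)=\lim\sum_kG_{t_k}\big(M^-[w]_{t_k}-M^-[w]_{t_{k-1}}\big)\;.
\]
The first is an It\^o integral. The second is a limit in probability along partitions
of $[s,t]$ with vanishing mesh. It exists because $M^-[w]=B[w]-M^+[w]$: the sums
against $B[w]$ converge to the Young integral, and those against $M^+[w]$ converge to
$N^+(G,w)+[G,w]$. This also shows that
\begin{equation}\label{e:decomp}
\int_s^tG\,dB[w]-[G,w]=N^+(G,w)+N^-(G,w)\;.
\end{equation}

The next lemma says that, under the weight $J$, backward integrals satisfy the usual
exponential bound for martingales.

\begin{lemma}\label{lem:backward}
For finitely many integrands $G^a$ and admissible functions $w^a$,
\[
\E\,J_{0,1}\exp\Big(\sum_aN^-(G^a,w^a)-\frac12\int_0^1\kappa\Big(\sum_aG^a_rw^a\Big)\,dr\Big)\le e^K\;.
\]
\end{lemma}

\begin{proof}
Take a partition $0=t_0<\dots<t_\ell=1$ containing the endpoints of the intervals on
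which the $G^a$ are defined. Write $G^a_r(z)$ for \eqref{e:integrand} with $z_r$
replaced by a fixed point $z\in\CM$, and set
\[
\CE_k(z)=\exp\Big(\sum_aG^a_{t_k}(z)\big(M^-[w^a]_{t_k}-M^-[w^a]_{t_{k-1}}\big)
-\frac{t_k-t_{k-1}}2\,\kappa\Big(\sum_aG^a_{t_k}(z)w^a\Big)\Big)\;.
\]
By Fatou's lemma it suffices to show that
$\E\,J_{0,1}\prod_k\CE_k(z_{t_k})\le e^K$. Let
\[
\Phi_k(z)=\E\Big(J_{t_k,1}\prod_{l>k}\CE_l(z_{t_l})\,\Big|\,z_{t_k}=z,\ Y\Big)\;,
\]
so that $\Phi_\ell=1$ and the quantity to be bounded is $\E\int\Phi_0\,d\pi$. For fixed
$Y$, the Markov property and Lemma~\ref{lem:Liouville} give
\[
\int\Phi_{k-1}\,d\pi\le e^{K(t_k-t_{k-1})}\int\CE_k\Phi_k\,d\pi\;.
\]
Now fix $z$. Both $\Phi_k(z)$ and the $G^a_{t_k}(z)$ are measurable with respect to
$(Y_r)_{r\ge t_k}$. By Lemma~\ref{lem:split}, the conditional expectation of $\CE_k(z)$
given these variables equals one. Hence $\E\,\CE_k(z)\Phi_k(z)=\E\,\Phi_k(z)$, and the
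claim follows by induction.
\end{proof}

\subsection{Moment bounds}

We can now remove the weight. The following proposition contains all the estimates that
we will need.

\begin{proposition}\label{prop:main}
Let $G$ be an integrand on $[s,t]$, let $w$ be admissible, and let $2\le q<\infty$ and
$1\le p<q$. Write $|g|_q$ for the norm of $g$ in $L^q([s,t]\times\CM,dr\otimes\pi)$. Then
\begin{align}
\Big\|\Big(\int_s^t|G_r|^q\,dr\Big)^{1/q}\Big\|_p&\lesssim\ell_G\,|g|_q\;,\label{e:occupation}\\
\Big\|\int_s^tG\,dB[w]-[G,w]\Big\|_p&\lesssim\kappa(w)^{1/2}\,|t-s|^{\frac12-\frac1q}\,\ell_G\,|g|_q\;.\label{e:main}
\end{align}
\end{proposition}

\begin{proof}
Write $N^\pm=N^\pm(G,w)$, $N=N^++N^-$ and $Q=\kappa(w)\int_s^tG_r^2\,dr$.

\emph{Step 1: an exponential bound.} We claim that
\begin{equation}\label{e:exp}
\E\exp\big(\theta N-5\theta^2Q\big)\lesssim1\qquad\text{for all }\theta\in\R\;.
\end{equation}
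Use \eqref{e:weights} with $\tau=1$. By \eqref{e:decomp}, with all integrals taken over $[0,1]$,
\[
\log J_{0,1}=A+\sum_iN^-(D_i,w_i)\;,\qquad
A=\sum_i\Big(N^+(D_i,w_i)+\int_0^1D_i\zeta^i\,dr\Big)\;.
\]
Since $|D_i|\le K$, the variable $A$ is the sum of It\^o integrals with bounded quadratic
variation and of terms bounded by $K\int_0^1|\zeta^i|\,dr$. Therefore $\E e^{-A}\lesssim1$.

Apply Lemma~\ref{lem:backward} to the pair $(\theta G,w)$ together with the pairs
$(-D_i,w_i)$. The latter cancel the backward part of $\log J_{0,1}$. Since
$\kappa(w+w')\le2\kappa(w)+2\kappa(w')$, we obtain
\[
\E\exp\big(A+\theta N^--\theta^2Q\big)\lesssim1\;.
\]
The Cauchy--Schwarz inequality and the bound on $\E e^{-A}$ then give
$\E\exp\frac12(\theta N^--\theta^2Q)\lesssim1$. Replacing $\theta$ by $4\theta$, we have
$\E\exp(2\theta N^--8\theta^2Q)\lesssim1$. On the other hand
$\E\exp(2\theta N^+-2\theta^2Q)\le1$, and a second application of Cauchy--Schwarz yields
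\eqref{e:exp}.

\emph{Step 2: moments of $N$.} It follows from \eqref{e:exp} that, for all $a,b>0$,
\[
\P(|N|>a,\ Q\le b^2)\lesssim\exp\big(-a^2/(20b^2)\big)\;.
\]
Let $p'>p$ and normalise $G$ so that $\|Q^{1/2}\|_{p'}=1$. Taking $b=a^{1-\delta}$, where
$\delta>0$ and $(1-\delta)p'>p$, we get
$\P(|N|>a)\lesssim\exp(-a^{2\delta}/20)+a^{-(1-\delta)p'}$. By homogeneity,
\begin{equation}\label{e:NQ}
\|N\|_p\lesssim\|Q^{1/2}\|_{p'}\;.
\end{equation}

\emph{Step 3: the Jacobian.} Apply \eqref{e:exp} to $G=D_i$ and $w=w_i$ on an arbitrary
interval $[r,r']$, so that $Q\lesssim|r'-r|$. The terms $\int_r^{r'}D_i\zeta^i$ are
handled by Jensen's inequality. We find that
\[
\E\exp(\theta\log J_{r,r'})\lesssim\exp\big(C\theta^2|r'-r|\big)
\]
for all $\theta\in\R$. The process $r\mapsto\log J_{0,r}$ thus has sub-Gaussian
increments, and by chaining its supremum norm has Gaussian tails. In particular,
$\Theta=\sup_{r\le1}J_{0,r}^{-1}$ satisfies $\|\Theta\|_k\lesssim1$ for each $k<\infty$.

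\emph{Step 4: conclusion.} We have $\int_s^t|G_r|^q\,dr\le\Theta Z$, where
$Z=\int_s^tJ_{0,r}|G_r|^q\,dr$. Lemma~\ref{lem:Liouville}, applied for fixed $Y$, shows
that $\E Z\lesssim\ell_G^q|g|_q^q$. Since $p<q$, H\"older's inequality gives
\eqref{e:occupation}. Finally,
\[
Q^{1/2}\le\kappa(w)^{1/2}|t-s|^{\frac12-\frac1q}\Big(\int_s^t|G_r|^q\,dr\Big)^{1/q}\;,
\]
so that \eqref{e:main} follows from \eqref{e:decomp}, \eqref{e:NQ} and
\eqref{e:occupation}, with $p'\in(p,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BDG}]
Let $q<\infty$ and use \eqref{e:weights} with $\tau=t-s$, so that
\[
\int_s^tg\,dB^i=\int_s^tg\,dB[w_i]+\int_s^tg\zeta^i\,dr\;.
\]
By \eqref{e:main} and \eqref{e:scaling}, the $L^p$ norm of the first term is
$\lesssim\tau^{H_i-\frac12}\tau^{\frac12-\frac1q}|g|_q$. By H\"older's inequality and
\eqref{e:occupation}, that of the second is $\lesssim\tau^{1-\frac1q}\tau^{H_i-1}|g|_q$.
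The case $q=\infty$ follows from any finite $q>p\vee2$, because
$|g|_q\le|t-s|^{1/q}|g|_\infty$.
\end{proof}

\section{A criterion for averaging}\label{sec:criterion}

We now consider a sequence of equations \eqref{e:z} satisfying Assumption~\ref{ass} with
the same $K$. We often omit the index $n$ from $z$, $\pi$ and the vector fields.

\begin{definition}
A uniformly bounded sequence of regular functions $g^n$ is \emph{negligible} if
$\int_0^tg^n(r,z^n_r)\,dr\to0$ in probability for every $t\in[0,1]$.
\end{definition}

\subsection{Young integrals and time integrals}

The following estimate allows us to recover a time integral from the corresponding
Young integral.

\begin{lemma}\label{lem:recover}
Let $\tau\in(0,1]$ and let $\eta^i$ be defined by \eqref{e:weights}. For regular $g$,
$t\le1$ and $1\le i,j\le m$,
\begin{align}
\E\Big|\int_0^t\eta^ig\,dB^j-\delta_{ij}\gamma_i\tau^{2H_i-1}\int_0^tg\,dr\Big|
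&\lesssim\tau^{H_i+H_j-\frac12}\|g\|\;,\label{e:recover}\\
\E\Big|\int_0^t\eta^ig\,dr\Big|&\lesssim\tau^{H_i+\frac12}\|g\|\;.\label{e:eta}
\end{align}
\end{lemma}

\begin{proof}
We use \eqref{e:main} with $p=1$ and $q=2$, together with \eqref{e:scaling}. The bound
\eqref{e:eta} is immediate from $\eta^i\,dr=dB[u_i]$. For \eqref{e:recover}, write
\[
\int_0^t\eta^ig\,dB^j=\int_0^tg\,Y(u_i)\,dB[w_j]+\int_0^tg\,Y(v_j)\,dB[u_i]\;.
\]
By \eqref{e:cov}, the covariation associated with the first term is
$\delta_{ij}\gamma_i\tau^{2H_i-1}\int_0^tg\,dr$, and the one associated with the second
vanishes. The two errors are of order $\tau^{H_i}\tau^{H_j-1/2}\|g\|$ and
$\tau^{H_j-1}\tau^{H_i+1/2}\|g\|$ respectively.
\end{proof}

\begin{proposition}\label{prop:equiv}
Let $g^n_0,\dots,g^n_m$ be uniformly bounded sequences of regular functions, let
$\beta\in(\frac12,H)$, and set $I^n_t=\sum_{i=0}^m\int_0^tg^n_i\,dB^i$. Then $I^n\to0$ in
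probability in $\CC^\beta$ if and only if each of the sequences $g^n_i$ is negligible.
\end{proposition}

\begin{proof}
In this proof, constants may also depend on the uniform bound on the $g_i^n$. By
Theorem~\ref{thm:BDG} with $q=\infty$ and Kolmogorov's criterion, the sequence $I^n$ is
tight in $\CC^\beta$.

Suppose that the $g_i^n$ are negligible. By tightness it suffices to show that
$I^n_t\to0$ in probability for each $t$. The processes $R^{n,i}=\int_0^\cdot g^n_i\,dr$ are
uniformly Lipschitz, so they tend to $0$ in probability in $\CC^\beta$. For $i\ge1$ and
any $\tau$,
\[
\int_0^tg^n_i\,dB^i=\int_0^tg^n_i\,dB[w_i]+\int_0^t\zeta^i\,dR^{n,i}\;.
\]
By \eqref{e:main}, the first term is $O(\tau^{H_i-1/2})$ in $L^1$, uniformly in $n$. By
\eqref{e:Ysemi}, $\zeta^i$ belongs to $\CC^\alpha$ for all $\alpha<\frac12$. For fixed
$\tau$, the second term therefore tends to $0$ by the continuity of the Young integral.
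It remains to send $\tau\to0$.

Conversely, suppose that $I^n\to0$ and fix $i\ge1$. For fixed $\tau$, the Young integral
$\int_0^t\eta^i\,dI^n$ tends to $0$ in probability. Lemma~\ref{lem:recover} gives
\[
\E\Big|\frac{\tau^{1-2H_i}}{\gamma_i}\int_0^t\eta^i\,dI^n-\int_0^tg^n_i\,dr\Big|
\lesssim\tau^{\frac12+H-H_i}\;,
\]
uniformly in $n$. Since $H_i-H<\frac12$, the right hand side vanishes as $\tau\to0$, so
$g^n_i$ is negligible. The first part of the proof now shows that
$\sum_{i\ge1}\int g_i^n\,dB^i\to0$. Hence $g_0^n$ is negligible as well.
\end{proof}

To pass from integrals to equations, we use the deterministic residual bound of
\cite[Lem.~2.2]{HL20}. Let $F$ be bounded with two bounded derivatives, let
$b,Z,\bar Z\in\CC^\beta$ with $\beta>\frac12$ and $Z_0=\bar Z_0$, and let
$x=Z+\int_0^\cdot F(x)\,db$ and $\bar x=\bar Z+\int_0^\cdot F(\bar x)\,db$. Then
\begin{equation}\label{e:residual}
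|x-\bar x|_\beta\le C\exp\Big(C|b|_\beta^{1/\beta}+C|Z|_\beta^{1/\beta}+C|\bar Z|_\beta^{1/\beta}\Big)|Z-\bar Z|_\beta\;,
\end{equation}
where $C$ depends only on $F$ and $\beta$. Time dependent coefficients are included by
treating $t$ as an additional component.

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Let $g^n_i=f^n_i-\bar f_i\circ\Pi_n$ and define $I^n$ as in Proposition~\ref{prop:equiv},
componentwise. Then
\[
x^n_t=x^n_0+I^n_t+\sum_{i=0}^m\int_0^t\bar f_i(r,x^n_r)\,dB^i_r\;.
\]
If \eqref{e:criterion} holds, then $I^n\to0$ by Proposition~\ref{prop:equiv}, and
\eqref{e:residual} shows that $x^n-\bar x^n\to0$.

Conversely, suppose that $x^n-\bar x^n\to0$. The seminorms $|x^n|_\beta$ are bounded in
probability by Theorem~\ref{thm:BDG}, so
$\bar f_i(\cdot,x^n)-\bar f_i(\cdot,\bar x^n)\to0$ in probability in $\CC^\beta$. It follows that
\[
I^n=x^n-\bar x^n-\sum_{i=0}^m\int_0^\cdot\big(\bar f_i(r,x^n_r)-\bar f_i(r,\bar x^n_r)\big)\,dB^i_r\to0\;,
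\]
and Proposition~\ref{prop:equiv} yields \eqref{e:criterion}.
\end{proof}

\subsection{Correctors}

In the Markovian theory, one verifies \eqref{e:criterion} by approximating the integrand
with functions in the range of the generator. Here we may use the range of $L$ and that
of every $V_i$. For regular $\psi$, set
\[
\tn{\psi}_\tau=\|\psi\|+\tau\|(\partial_t+L)\psi\|+\tau^{\frac12}\sum_{j\ge1}\|U_j\psi\|
+\sum_{i\ge1}\tau^{H_i}\|V_i\psi\|\;.
\]

\begin{lemma}\label{lem:corrector}
Let $\psi$ be regular and vanish at $t=0$ and $t=1$. Then, for $\tau\in(0,1]$ and $1\le i\le m$,
\[
\E\Big|\int_0^1\tau(\partial_t+L)\psi\,dr\Big|\lesssim\tau^{1-\max_jH_j}\tn{\psi}_\tau\;,\qquad
\E\Big|\int_0^1\tau^{H_i}V_i\psi\,dr\Big|\lesssim\tau^{\frac12}\tn{\psi}_\tau\;.
\]
\end{lemma}

\begin{proof}
By \eqref{e:Ito},
\[
\int_0^1(\partial_t+L)\psi\,dr=-\sum_j\int_0^1U_j\psi\,d\hat W^j-\sum_j\int_0^1V_j\psi\,dB^j\;.
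\]
The Burkholder--Davis--Gundy inequality and \eqref{e:occupation} bound the It\^o integrals
in $L^1$ by a multiple of $\sum_j\|U_j\psi\|$. Theorem~\ref{thm:BDG} bounds the Young
integrals by a multiple of $\sum_j\|V_j\psi\|$. This proves the first claim.

For the second one, we integrate the product $\eta^i_t\,\psi(t,z_t)$ by parts. Its two
factors have vanishing covariation, and $d\eta^i=2\,dM^+[w_i]-dB[w_i]$ by
\eqref{e:Ysemi}. Therefore, with all integrals taken over $[0,1]$,
\begin{align*}
\sum_j\int\eta^iV_j\psi\,dB^j={}&-\int\eta^i(\partial_t+L)\psi\,dr-\sum_j\int\eta^iU_j\psi\,d\hat W^j\\
&-2\int\psi\,dM^+[w_i]+\int\psi\,dB[w_i]\;.
\end{align*}
Each term on the right is $O(\tau^{H_i-1/2}\tn{\psi}_\tau)$ in $L^1$. For the first this
follows from \eqref{e:eta}, for the two It\^o integrals from \eqref{e:occupation} and
\eqref{e:scaling}, and for the last from \eqref{e:main}. By \eqref{e:recover}, the left
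hand side equals $\gamma_i\tau^{2H_i-1}\int V_i\psi\,dr$ up to an error of the same
order. It remains to multiply by $\tau^{1-H_i}$.
\end{proof}

\begin{proposition}\label{prop:test}
Let $g^n$ be regular and uniformly bounded. Suppose that, for every $\delta>0$, there are
$\tau_n\to0$ and regular functions $\psi^n_0,\dots,\psi^n_m$ such that
$\sup_n\tn{\psi^n_i}_{\tau_n}<\infty$ and
\[
\limsup_{n\to\infty}\Big\|g^n-\tau_n(\partial_t+L)\psi^n_0-\sum_{i=1}^m\tau_n^{H_i}V_i\psi^n_i\Big\|\le\delta\;.
\]
Then $g^n$ is negligible.
\end{proposition}

\begin{proof}
Let $\chi\in\CC_c^\infty((0,1))$ take values in $[0,1]$. The hypothesis also holds for
$\chi g^n$ with the correctors $\chi\psi^n_i$, since the additional term
$\tau_n\chi'\psi^n_0$ tends to $0$. We apply Lemma~\ref{lem:corrector} to the correctors
and \eqref{e:occupation} to the remainder, and obtain
$\limsup_n\E|\int_0^1\chi g^n\,dr|\lesssim\delta$. As $\delta$ is arbitrary, the limit is
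zero. Since $g^n$ is uniformly bounded, we conclude by approximating $\one_{[0,t]}$ in
$L^1$ with such functions $\chi$.
\end{proof}

\section{Applications}\label{sec:applications}

Each of the remaining proofs has two steps. We first choose a measure $\pi$ for which
Assumption~\ref{ass} holds uniformly, and we then verify \eqref{e:criterion} by
Proposition~\ref{prop:test}. In each case the density of $\pi$ is comparable to a fixed
positive function. Any fixed absolutely continuous initial law therefore has uniformly
integrable densities with respect to $\pi$, and it is enough to treat $z_0\sim\pi$.

\subsection{Averaging with feedback}

\begin{proof}[Proof of Theorem~\ref{thm:Anosov}]
Let $\CM=\R^d\times\CY$, and let $\pi$ be proportional to
$e^{-\langle x\rangle}dx\,\mu^x(dy)$. The system \eqref{e:slowfast} is of the form
\eqref{e:z}, with
\[
V_i=f_i\cdot\nabla_x+\eps^{-H_i}C_i\;,\qquad L=f_0\cdot\nabla_x+\eps^{-1}\CA\;,\qquad
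U_j=\eps^{-1/2}A_j\quad(j\ge1)\;.
\]
The operators $\CA$ and $C_i$ do not differentiate in $x$. By (i), one thus has
$\dv_\pi C_i=0$ and $\int\CA\phi\,d\pi=0$ for regular $\phi$. The remaining divergences
\[
\dv_\pi(f_i\cdot\nabla_x)=\dv_xf_i+f_i\cdot\nabla_x\big(\log\varrho-\langle x\rangle\big)
\]
are bounded and do not depend on $\eps$. Hence Assumption~\ref{ass} holds uniformly. The
$\bar f_i$ are regular because $f_i$ and $\varrho$ are.

Let $E$ be the closed span in $L^2(\pi)$ of the functions $\CA\psi$ and $C_i\psi$, for
$\psi\in\CC_c^\infty(\CM)$, and let $\phi$ be orthogonal to $E$. Take
$\psi(x,y)=\chi(x)\psi'(y)$, with $\chi$ arbitrary and $\psi'$ in a countable dense subset
of $\CC^\infty(\CY)$. It follows from (ii) that $\phi(x,\cdot)$ is constant for almost
every $x$. Consequently $E$ contains every $g\in L^2(\pi)$ with
$\int g(x,y)\,\mu^x(dy)=0$ for all $x$, and in particular every component $g$ of
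$f_k-\bar f_k$.

Given $\delta>0$, choose $\psi_i\in\CC_c^\infty(\CM)$ with
$\|g-\CA\psi_0-\sum_{i\ge1}C_i\psi_i\|\le\delta$. For $\tau=\eps$, the norms
$\tn{\psi_i}_\eps$ are bounded, and
\[
\eps L\psi_0=\CA\psi_0+O(\eps)\;,\qquad\eps^{H_i}V_i\psi_i=C_i\psi_i+O(\eps^{H_i})\;.
\]
Proposition~\ref{prop:test} shows that $g$ is negligible along every sequence
$\eps_n\to0$, and Theorem~\ref{thm:iff} applies.
\end{proof}

\subsection{Averaging in a random medium}

\begin{proof}[Proof of Theorem~\ref{thm:homog}]
For a function $\phi$ on $\R^d\times\Xi$ and fixed $\xi$, write
$\phi^\eps(x)=\phi(x,T_{x/\eps}\xi)$. Write also $\nabla_\xi\phi$ for the gradient of
$y\mapsto\phi(x,T_y\xi)$ at $y=0$. Let $\pi_\eps$ be proportional to
$e^{-\langle x\rangle}\varrho^\eps(x)\,dx$. Here $L=0$ and
$V_i=\sigma_i^\eps\cdot\nabla$. The terms of order $1/\eps$ in $\dv_{\pi_\eps}V_i$ cancel
by assumption, so Assumption~\ref{ass} holds uniformly in $\eps$ and $\xi$.

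Let $\hat\pi$ be the probability measure on $\R^d\times\Xi$ that is proportional to
$e^{-\langle x\rangle}\varrho\,dx\,d\Q$. We use test functions that are finite sums of
terms of the form
\[
\psi(x,\xi)=\chi(x)\int\theta(y)F(T_y\xi)\,dy\;,
\]
with $\chi,\theta\in\CC_c^\infty(\R^d)$ and $F$ bounded and measurable. Suppose that
$\phi\in L^2(\hat\pi)$ is orthogonal to all functions $\sigma_i\cdot\nabla_\xi\psi$. Since
$\Q$ is invariant and $\chi$ and $F$ are arbitrary,
\[
\int\nabla\theta(y)\cdot(\phi\varrho\sigma_i)(x,T_{-y}\xi)\,dy=0
\]
for almost every $(x,\xi)$, simultaneously for a countable dense family of $\theta$. As
$\varrho\sigma_i$ is divergence free in $y$, the distribution $y\mapsto\phi(x,T_y\xi)$ is
annihilated by the vector fields $\sigma_i(x,T_y\xi)$. It is then also annihilated by
their brackets, so it is constant. By ergodicity, $\phi$ depends only on $x$.

Let $g$ be an entry of $\sigma-\bar\sigma$. Since $\int g\varrho\,d\Q=0$ for every $x$, the
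function $g$ is orthogonal to all such $\phi$. For every integer $k\ge1$ there are
therefore test functions $\psi_i$ such that $h=g-\sum_i\sigma_i\cdot\nabla_\xi\psi_i$ has
norm at most $1/k$ in $L^2(\hat\pi)$.

The functions $\varrho$ and $h^2\varrho$ are bounded and uniformly Lipschitz in $x$.
Freezing $x$ on small cubes and using the multiparameter ergodic theorem, we see that
\[
\lim_{\eps\to0}\|h^\eps\|_{L^2(\pi_\eps)}=\|h\|_{L^2(\hat\pi)}
\]
for almost every $\xi$. Fix a $\xi$ for which this holds for all $k$ and all entries $g$.
With $\tau=\eps^{1/H}$, the norms $\tn{\psi_i^\eps}_\tau$ are bounded and
\[
\tau^HV_i\psi_i^\eps=(\sigma_i\cdot\nabla_\xi\psi_i)^\eps+O(\eps)\;.
\]
Thus $g^\eps$ is negligible along every sequence $\eps_n\to0$, and Theorem~\ref{thm:iff}
applies.
\end{proof}

\begin{remark}
If $\sigma$ and $\varrho$ do not depend on $x$, then starting at $x$ in the medium $\xi$
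amounts to starting at the origin in the medium $T_{x/\eps}\xi$. By stationarity and
self-similarity, the solution of $dX=\sigma(T_X\xi)\,dB$ with $X_0=0$ therefore satisfies
$t^{-H}\sup_{s\le t}|X_s-\bar\sigma B_s|\to0$ as $t\to\infty$, in probability under
$\Q\otimes\P$.
\end{remark}

\subsection{Averaging without separation of scales}

The corrector for the second order equation is the one behind the velocity averaging
lemma of \cite{GLPS}.

\begin{proof}[Proof of Theorem~\ref{thm:weak}\,\emph{(a)}]
Let $\mathsf v$ be a regular diffeomorphism from $\R^d$ onto a ball, equal to the identity
for $|p|\le R$. It suffices to prove the claim, for every $R$, with the first equation
replaced by $dX=\mathsf v(P)\,dt$. Indeed, for large $R$, the momentum of the limiting
system stays below $R-1$ with probability close to one. The modified approximations then
eventually stay below $R$ with probability close to one, and on that event they solve the
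original equations.

Take $z=(x,p)$, and let $\pi$ be proportional to
$e^{-\langle x\rangle-\langle p\rangle}dx\,dp$. Then
\[
V_i=\sigma^n_i(t,x)\cdot\nabla_p\;,\qquad L=\mathsf v(p)\cdot\nabla_x+\sigma^n_0(t,x)\cdot\nabla_p\;.
\]
These vector fields are uniformly bounded and have zero Euclidean divergence, so
Assumption~\ref{ass} holds uniformly in $n$. It remains to show that every uniformly
bounded sequence of regular functions $g^n(t,x)\rightharpoonup0$ is negligible.

Choose cut-off functions $\chi\in\CC^\infty_c((0,1)\times\R^d)$ and
$\chi_1\in\CC^\infty_c(\R^d)$ such that $\|g^n-\chi(t,x)\chi_1(p)g^n\|$ is as small as we
wish, uniformly in $n$. The functions $F_n=\chi g^n$ are bounded in $L^2(\R^{1+d})$ and
tend to $0$ in $H^{-1}(\R^{1+d})$. Let $k\in\R^{1+d}$ be the Fourier variable dual to
$(t,x)$, and put $a(k,p)=k\cdot(1,\mathsf v(p))$. Let $\vartheta\colon\R\to[0,1]$ be smooth
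and even, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For $\delta>0$, define the
regular function $\phi_n$ by
\[
\hat\phi_n(k,p)=\hat F_n(k)\,\chi_1(p)\,
\frac{\vartheta\big(a(k,p)/(\delta\langle k\rangle)\big)}{\mathrm i\,a(k,p)}\;.
\]
Then $|\hat\phi_n|+|\nabla_p\hat\phi_n|\le C_\delta\langle k\rangle^{-1}|\hat F_n|$, so that
\[
\tau_n:=\|\phi_n\|+\|\nabla_p\phi_n\|+1/n\to0\;.
\]
By Plancherel's theorem,
\[
\|(\partial_t+\mathsf v\cdot\nabla_x)\phi_n-\chi_1F_n\|^2
\le C\int|\hat F_n(k)|^2\,\big|\{p\in\operatorname{supp}\chi_1:|a(k,p)|\le2\delta\langle k\rangle\}\big|\,dk\;.
\]
The contribution of $|k|\le1$ tends to $0$ with $\|F_n\|_{H^{-1}}$. For $|k|\ge1$, the set
in the integrand has measure $O(\delta)$, uniformly in $k$, because $\mathsf v$ is a
diffeomorphism. Hence the hypothesis of Proposition~\ref{prop:test} holds with
$\psi^n_0=\phi_n/\tau_n$ and $\psi^n_i=0$ for $i\ge1$.
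\end{proof}

For the first order equation we use Talenti's estimate \cite{Talenti}. If a bounded matrix
field $a$ on a ball satisfies \eqref{e:Cordes}, then
\begin{equation}\label{e:Talenti}
\|\nabla^2\phi\|_{L^2}\le C\,\Big\|\sum_{k,i}a^{ki}\partial_k\partial_i\phi\Big\|_{L^2}
\qquad\text{for all }\phi\in H^2\cap H^1_0\;,
\end{equation}
where $C$ depends only on $c$, $d$ and $|a|_\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:weak}\,\emph{(b)}]
Let $\pi_n$ be proportional to $e^{-\langle x\rangle}\varrho_n\,dx$. Then $L=0$ and
$\dv_{\pi_n}V_i=-\sigma^n_i\cdot\nabla\langle x\rangle$, so Assumption~\ref{ass} holds
uniformly. Let $g^n$ be an entry of $\sigma^n-\sigma$, and choose
$\chi\in\CC^\infty_c(\R^d)$ such that $\|g^n-\chi g^n\|\le\delta$ for all $n$. Set
$a_n=\varrho_n\sigma^n$. On an open ball containing the support of $\chi$, let $\phi_n$ be
the smooth solution with zero boundary values of
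\[
\sum_{k,i}a_n^{ki}\partial_k\partial_i\phi_n=\varrho_ng^n\;.
\]
The columns of $a_n$ are divergence free, so the left hand side equals
$\dv(a_n\nabla\phi_n)$. The energy estimate gives
$\|\nabla\phi_n\|_{L^2}\le C\|\varrho_ng^n\|_{H^{-1}}$, which tends to $0$ because
$\varrho_ng^n\rightharpoonup0$. By \eqref{e:Talenti}, $\nabla^2\phi_n$ is bounded in $L^2$.

Define $\tau_n$ by $\tau_n^H=\|\nabla\phi_n\|_{L^2}+1/n$. Set $\psi_0^n=0$ and
$\psi^n_i=\tau_n^{-H}\chi\,\partial_i\phi_n$ for $i\ge1$. The norms $\tn{\psi^n_i}_{\tau_n}$
are bounded, and
\[
\sum_{i=1}^d\tau_n^HV_i\psi^n_i=\chi g^n+\sum_{i=1}^d(\sigma^n_i\cdot\nabla\chi)\,\partial_i\phi_n\;.
\]
The last sum tends to $0$ in $L^2$. Proposition~\ref{prop:test} shows that $g^n$ is
negligible, and the claim follows from Theorem~\ref{thm:iff}.
\end{proof}

\end{document}
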